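\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\bk}{\mathbf k}
\newcommand{\bz}{\mathbf z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\tW}{\tilde W}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title{Pinning thresholds for the Ginzburg-Landau model\\ with small inclusions of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

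\begin{abstract}
We study minimizers of the Ginzburg-Landau energy with potential $\e^{-2}(a^2-|u|^2)^2$ and Dirichlet data of degree $d>0$, where $a=b\in(0,1)$ on $M$ shrinking inclusions and $a=1$ elsewhere. For inclusions of size $\delta$, Dos Santos and Misiats proved that all vortices are pinned if $|\ln\delta|^3\ll|\ln\e|$. We assume no relation between $\e$ and the sizes of the inclusions, which may differ from each other. We prove that minimizers have exactly $d$ zeros, expand the minimal energy up to $o(1)$, and locate the zeros by a finite-dimensional minimization. An inclusion can bind a $k$-th vortex once its size exceeds a threshold of order $\e^{\alpha_k}$, where $\alpha_k=(1-b^2)/(2k-1-b^2)$. In particular, for equal sizes all vortices are pinned when $\delta\gg\e^{\alpha_m}$, $m=\lceil d/M\rceil$. This exponent is optimal, and we also determine the transition inside the critical window.
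\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $\Om\subset\mathbb C$ be a smooth, bounded, simply connected domain, and let $g\in C^\infty(\p\Om,\Sone)$ have degree $d>0$. This paper is about the minimizers of
\begin{equation}\label{E}
E(u)=\frac12\int_\Om\Big\{|\n u|^2+\frac1{2\e^2}(a_\delta^2-|u|^2)^2\Big\}
\end{equation}
in $H^1_g=\{u\in H^1(\Om,\mathbb C):u=g\text{ on }\p\Om\}$.

The pinning term $a_\delta$ describes $M$ small impurities. Fix $b\in(0,1)$, distinct \emph{centers} $a_1,\dots,a_M\in\Om$, and a nonempty open set $\om$ whose closure lies in the unit disc. The only regularity we ask of $\om$ is that, for some $c_0>0$,
\begin{equation}\label{D}
|B(x,r)\setminus\overline\om|\ge c_0r^2\qquad(x\in\p\om,\ 0<r<1).
\end{equation}
This holds for Lipschitz sets, and it implies $|\p\om|=0$. Given sizes $\delta_1,\dots,\delta_M>0$, the \emph{inclusions} are the sets $\om^i=a_i+\delta_i\om$. We put
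\[
\om_\delta=\bigcup_i\om^i,\qquad a_\delta=b\ \text{ in }\om_\delta,\qquad a_\delta=1\ \text{ elsewhere}.
\]

An impurity lowers the cost of a vortex core, and so attracts vortices. Since vortices repel each other, a small impurity should hold only a limited number of them. In physics this is known as the saturation number \cite{MS}. Our aim is to describe this competition for \eqref{E} when $\e,\delta_1,\dots,\delta_M$ tend to $0$ in an arbitrary way.

\medskip\noindent{\bf Notation.}
\begin{itemize}
\item $B_r=B(0,r)$, $\theta_y$ is the polar angle around $y$, and $\theta=\theta_0$.
\item $a$ is the function equal to $b$ in $\om$ and to $1$ in $\R^2\setminus\om$.
\item We work with sequences of parameters and omit the index. We write $s\ll t$ if $s/t\to0$.
\end{itemize}

The case $a_\delta\equiv1$ is the subject of the book of Bethuel, Brezis and H\'elein \cite{BBH}. Lassoued and Mironescu \cite{LM} showed that an inclusion of fixed size captures all the vortices. The closest work to ours is that of Dos Santos and Misiats \cite{DM}, who took $\delta_1=\dots=\delta_M=\delta\to0$ and assumed
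\begin{equation}\tag{H}\label{H}
|\ln\delta|^3/|\ln\e|\to0 .
\end{equation}
They proved that minimizers have $d$ zeros, all inside the inclusions and shared among them as evenly as possible, and they expanded the energy up to $o(1)$. Condition \eqref{H} excludes every power $\delta=\e^\alpha$.

Dos Santos \cite{DS1} then treated an unbounded number of inclusions, of possibly different sizes, under the analogue of \eqref{H}. He remarked that a more natural hypothesis should be that the size is much larger than $\e$, or than some $\e^\alpha$. The position of the vortices inside an inclusion was studied further in \cite{DS2}, and a magnetic model in \cite{DS3}. For periodic coefficients, the leading term of the energy is known also when the period is a power of $\e$ \cite{ABCDP}. Pinning terms oscillating on scales below $\e$ are treated in \cite{DRS}.

\medskip
We use the decoupling of \cite{LM}. Let $U$ be the minimizer of $E$ with boundary value $1$. Then $b\le U\le1$ and, whenever $|v|=1$ on $\p\Om$,
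\begin{equation}\label{split}
E(Uv)=E(U)+F(v),\qquad F(v)=\frac12\int_\Om\Big\{U^2|\n v|^2+\frac{U^4}{2\e^2}(1-|v|^2)^2\Big\}.
\end{equation}
It is therefore enough to study the minimizers $v$ of $F$ in $H^1_g$. We write $F(v,A)$ for the integral over a set $A$. Three renormalized energies enter the results.

\medskip\noindent{\bf The macroscopic energy.}
A \emph{configuration} is a finite set $Y\subset\Om$ with integers $D_y\ge1$ of sum $d$. Its canonical harmonic map is $v_*=e^{i\varphi}\prod_ye^{iD_y\theta_y}$, where $\varphi$ is harmonic in $\Om$ and $v_*=g$ on $\p\Om$. With $\Om_r=\Om\setminus\bigcup_y\overline{B(y,r)}$, its renormalized energy is \cite[Chapter I]{BBH}
\begin{equation}\label{Wg}
W_g(Y,D)=\lim_{r\to0}\Big\{\frac12\int_{\Om_r}|\n v_*|^2-\pi\sum_yD_y^2|\ln r|\Big\}.
\end{equation}
Let $\mathcal K$ be the set of $\bk\in\{0,1,\dots\}^M$ with $|\bk|:=\sum k_i\le d$. For $\bk\in\mathcal K$, let $\cW(\bk)$ be the infimum of $W_g$ over the configurations made of the centers $a_i$ with $k_i>0$, with degrees $k_i$, and of $d-|\bk|$ other points of degree $1$.

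\medskip\noindent{\bf The local energy.}
Let $\bz=(z_1,\dots,z_k)$ be distinct points of $\om$. Let $\mathcal A(\bz)$ be the set of maps $w\in H^1_{\rm loc}(\R^2\setminus\{z_1,\dots,z_k\},\Sone)$ of the form $e^{i(\theta_{z_j}+\psi_j)}$ near $z_j$ and $e^{i(k\theta+\psi_\infty)}$ near infinity, with $\n\psi_j,\n\psi_\infty\in L^2$. Set
\[
\cE(w)=\lim_{r\to0,\ R\to\infty}\Big\{\frac12\int_{B_R\setminus\bigcup_jB(z_j,r)}a^2|\n w|^2-\pi k^2\ln R-\pi kb^2|\ln r|\Big\},
\]
\[
\tW(\bz)=\inf_{\mathcal A(\bz)}\cE,\qquad \tW_k=\inf_{\bz}\tW(\bz),\qquad\tW_0=0 .
\]
The function $\tW$ plays the role of the local renormalized energy of \cite{DM,DS2}. We check in Section \ref{s:S1} that $\cW(\bk)$ and $\tW_k$ are finite.

\medskip\noindent{\bf The pinning energy at the scale $\e$.}
For $0\le\lambda<R$ and $k\in\{0,1\}$, let
\[
I_k(\lambda,R)=\min\Big\{\int_{B_R}\Big(\frac12|\n u|^2+\frac14(1-|u|^2)^2\Big)+\frac{1-b^2}2\int_{\lambda\om}|u|^2\ :\ u=e^{ik\theta}\text{ on }\p B_R\Big\}.
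\]
Up to an additive constant, this functional is \eqref{E} with $\e=1$ and one inclusion $\lambda\om$. By \cite[Lemma IX.1]{BBH}, there is a universal constant $\gamma$ such that
\begin{equation}\label{gamma}
I_1(0,R)=\pi\ln R+\gamma+o(1)\qquad(R\to\infty).
\end{equation}
We define
\[
P(\lambda)=\gamma-\lim_{R\to\infty}\big\{I_1(\lambda,R)-I_0(\lambda,R)-\pi\ln R\big\}.
\]

\begin{prop}\label{p:P}
The function $P$ is well defined and continuous on $[0,\infty)$, and positive on $(0,\infty)$. Moreover, $P(\lambda)\sim\frac12(1-b^2)|\om|\lambda^2$ as $\lambda\to0$, and
\begin{equation}\label{Pinfty}
P(\lambda)=\pi(1-b^2)\ln\lambda+(1-b^2)\gamma-\pi b^2\ln b-\tW_1+o(1)\qquad(\lambda\to\infty).
\end{equation}
\end{prop}

Put
\[
\alpha_k=\frac{1-b^2}{2k-1-b^2},\qquad\text{so that }1=\alpha_1>\alpha_2>\cdots .
\]
The \emph{binding energy} of the $k$-th vortex to an inclusion of size $\delta$ is $\beta_1(\e,\delta)=P(\delta/\e)$ for $k=1$, and
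\begin{equation}\label{beta}
\beta_k(\e,\delta)=\pi(2k-1-b^2)\ln\frac{\delta}{\e^{\alpha_k}}+(1-b^2)\gamma-\pi b^2\ln b+\tW_{k-1}-\tW_k
\end{equation}
for $k\ge2$. By \eqref{Pinfty}, formula \eqref{beta} also holds for $k=1$, up to $o(1)$, when $\delta\gg\e$. Finally, let
\[
\cH(\bk)=\cW(\bk)-\sum_{i=1}^M\sum_{l=1}^{k_i}\beta_l(\e,\delta_i),\qquad\bk\in\mathcal K .
\]

Our main result is the following.

\begin{thm}\label{t:1}
As $(\e,\delta_1,\dots,\delta_M)\to0$, with no relation between the parameters,
\begin{equation}\label{main}
\min_{H^1_g}F=d\,(\pi|\ln\e|+\gamma)+\min_{\mathcal K}\cH+o(1).
\end{equation}
When the parameters are small enough, every minimizer $v$ has exactly $d$ zeros, and $\det\n v>0$ at each of them.

Every sequence of minimizers, with parameters tending to $0$, has a subsequence along which $\delta_i/\e\to\lambda_i\in[0,\infty]$ and the zeros converge to points of $\Om$. Let $Y$ be the set of their limits, $D_y$ the number of zeros tending to $y$, and $k_i$ the number tending to $a_i$. The subsequence can be chosen so that the following hold.
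\begin{enumerate}
\item $\cH(\bk)=\min\cH+o(1)$ and $W_g(Y,D)=\cW(\bk)$. If $y\in Y$ is not a center, then $D_y=1$.
\item $v$ converges to the canonical harmonic map of $(Y,D)$, strongly in $H^1_{\rm loc}(\overline\Om\setminus Y)$ and in $C^\infty_{\rm loc}(\Om\setminus(Y\cup\{a_1,\dots,a_M\}))$.
\item If $\lambda_i=\infty$ and $k_i\ge1$, the $k_i$ zeros tending to $a_i$ lie inside $\om^i$. Their images under $x\mapsto(x-a_i)/\delta_i$ converge to distinct points of $\om$ which minimize $\tW$.
\item If $\lambda_i<\infty$, then $k_i\le1$. If $0<\lambda_i<\infty$ and $k_i=1$, the zero tending to $a_i$ is at distance $O(\delta_i)$ from $a_i$.
\end{enumerate}
\end{thm}

For inclusions of equal size, the discrete minimization can be carried out. Let
\[
m=\lceil d/M\rceil,\qquad N=d-(m-1)M\in\{1,\dots,M\}.
\]
For $0\le j\le N$, let $\cW_j$ be the least value of $\cW(\bk)$ among the $\bk$ with $j$ entries equal to $m$ and $M-j$ entries equal to $m-1$. Set
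\[
\beta_*=\max_{0\le j<N}\frac{\cW_N-\cW_j}{N-j}.
\]

\begin{thm}\label{t:2}
Let $\delta_1=\dots=\delta_M=\delta$ and $(\e,\delta)\to0$, and let $\bk$ be as in Theorem \ref{t:1}.
\begin{enumerate}
\item If $\delta\gg\e^{\alpha_m}$, all the zeros lie inside the inclusions, $k_i\in\{m-1,m\}$, $\cW(\bk)=\cW_N$, and
\[
\min F=\pi db^2|\ln\e|+\pi\Big(\sum_ik_i^2-db^2\Big)|\ln\delta|+\cW_N+\sum_i\tW_{k_i}+db^2(\gamma+\pi\ln b)+o(1).
\]
\item If $\e^{\alpha_k}\ll\delta\ll\e^{\alpha_{k+1}}$ with $1\le k<m$, every inclusion contains exactly $k$ zeros. The other $d-kM$ zeros stay away from the inclusions, from $\p\Om$ and from each other.
\item If $\delta\ll\e$, the zeros converge to a minimizer of $W_g$ among all configurations of $d$ points of degree $1$.
\item If $\liminf\beta_m(\e,\delta)>\beta_*$, then $|\bk|=d$. If $\limsup\beta_m(\e,\delta)<\beta_*$, then $|\bk|<d$.
\end{enumerate}
\end{thm}

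Assertion 1, together with Theorem \ref{t:1}, gives the description of minimizers found in Theorems 1 and 2 of \cite{DM}, with \eqref{H} replaced by $\delta\gg\e^{\alpha_m}$. Assertion 4 shows that this range is sharp. In the two cases distinguished in \cite{DM}, it reads as follows.

\medskip\noindent{\bf Case I:} $M\ge d$. All vortices are pinned if $\delta\gg\e$. For $\delta/\e\to\lambda<\infty$, the criterion is the sign of $P(\lambda)-\beta_*$. Here $\beta_*>0$, unless $d$ of the centers already form a minimizer of $W_g$.

\smallskip\noindent{\bf Case II:} $M<d$. The condition $\delta\gg\e$ is not sufficient, for any choice of the data. All vortices are pinned if $\liminf\delta\e^{-\alpha_m}>t_*$, and at least one is free if $\limsup\delta\e^{-\alpha_m}<t_*$, where
\[
t_*=\exp\frac{\beta_*-(1-b^2)\gamma+\pi b^2\ln b+\tW_m-\tW_{m-1}}{\pi(2m-1-b^2)} .
\]

\begin{remark}
Theorem \ref{t:1} does not choose between vectors $\bk$ whose values of $\cH$ differ by $o(1)$. In particular, an inclusion with $\delta_i\ll\e$ contributes $o(1)$ to \eqref{main}, and we do not study its finer effect.
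\end{remark}

In \cite{DM}, hypothesis \eqref{H} is used to absorb the product of an error $|\ln\e|^{-1/3}$ on $|v|$ with an energy of order $|\ln\delta|$. We proceed in a different order. We first bound the potential energy, by a weighted version of the ball construction of Sandier \cite{Sa} and Jerrard \cite{Je} which is exact up to $O(1)$ for all sizes. Deducing such a bound from matching energy estimates is in the spirit of del Pino and Felmer \cite{dPF}. The errors on annuli then become bounded. A comparison of all scales next excludes antivortices, as well as vortices at intermediate distances from the inclusions. The zeros are counted by the nodal set method of Bauman, Carlson and Phillips \cite{BCP}.

\section{Main tools}

From now on we fix a sequence of parameters tending to $0$ with $\delta_i/\e\to\lambda_i\in[0,\infty]$, and minimizers $v$ of $F$. We put $u=Uv$. Subsequences are extracted without relabeling, statements are meant for all large indices, and the constants $c,C>0$ do not depend on the index. When an index $i$ with $\lambda_i=\infty$ is fixed, we write $\hat f(x)=f(a_i+\delta_ix)$.

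This section collects known facts on:
\begin{itemize}
\item the function $U$,
\item solutions of bounded energy, and the zeros of minimizers,
\item the energy of $\Sone$-valued maps.
\end{itemize}

\subsection{Properties of $U$}

\begin{prop}\label{p:U}
For $\e\le1$, and with constants depending only on $\Om$, $g$ and $b$:
\begin{enumerate}
\item $U,v\in C^1(\overline\Om)$, $|v|\le1$ and $|\n U|+|\n v|\le C/\e$;
\item $|U-a_\delta|(x)\le4\exp(-c\dist(x,\p\om_\delta)/\e)$;
\item if $U_1,U_2$ take values in $[b,1]$ and solve $-\e^2\Delta U_j=U_j(a_\delta^2-U_j^2)$ in a disc $B$, and $U_2=1$ on $\p B$, then $\min_{\p B}U_1\le U_1/U_2\le1$ in $B$.
\end{enumerate}
\end{prop}

These estimates are essentially in \cite{LM,DM}. They are proved, along with \eqref{split}, in Appendix \ref{a:U}.

By assertion 2 and interior elliptic estimates, $U-1$ and all its derivatives are $O(e^{-c/\e})$ on compact subsets of $\Om\setminus\{a_1,\dots,a_M\}$. If $\lambda_i=\infty$, then $\hat U-a$ and all its derivatives are $O(e^{-c\delta_i/\e})$ on compact subsets of $\R^2\setminus\p\om$. In particular, $U\to1$ and $\hat U\to a$ almost everywhere.

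Fix a smooth simply connected neighborhood $\Om'$ of $\overline\Om$. We extend $U$ to $\Om'$ by $1$, and $v$ by a fixed smooth $\Sone$-valued extension of $g$. Then $F(v,\Om')=F(v)+O(1)$.

\subsection{Solutions of bounded energy and uniqueness of zeros}

The first lemma is a local form of the estimates of \cite{BBH1}. The second is essentially due to \cite{BCP}; we need it for a discontinuous coefficient. Their proofs are given in Appendices \ref{a:reg} and \ref{a:zero}.

\begin{lem}\label{l:reg}
Let $\xi\to0$, and let $f=f_\xi$ be uniformly bounded solutions of $-\xi^2\Delta f=f(1-|f|^2)$ in an open set $G\subset\R^2$. Assume that $|\n f|^2+\xi^{-2}(1-|f|^2)^2$ is bounded in $L^1_{\rm loc}(G)$. Then $1-|f|=O(\xi^2)$ locally uniformly, and a subsequence converges in $C^\infty_{\rm loc}(G)$ to an $\Sone$-valued map with locally harmonic phase.
\end{lem}

\begin{lem}\label{l:zero}
Let $u$ minimize $E$ in $H^1_g$, and let $B\Subset\Om$ be a disc. Assume that on $\p B$ the map $u$ does not vanish, has degree $1$, and has a phase with positive tangential derivative. Then $u$ has exactly one zero in $B$, and $\det\n u>0$ there.
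\end{lem}

\subsection{Lower bounds for $\Sone$-valued maps}\label{s:S1}

On an annulus $A=\{r<|x-y|<R\}$, a map $w\in H^1(A,\Sone)$ of degree $D$ can be written $w=e^{i(D\theta_y+\psi)}$ with $\psi\in H^1(A)$. The term $\n\theta_y\cdot\n\psi$ has zero mean on circles, so
\begin{equation}\label{ann}
\frac12\int_A|\n w|^2=\pi D^2\ln\frac Rr+\frac12\int_A|\n\psi|^2 .
\end{equation}
In particular, the limit defining $\cE$ exists.

We recall the ball growth process (\cite{Sa,Je}, \cite[Theorem 4.2]{SS}). Start from finitely many closed discs whose radii add up to $s_0$. There are finite families $\mathcal B(s)$, $s\ge s_0$, of disjoint closed discs whose radii add up to $s$. Their unions increase with $s$ and contain the initial discs. Apart from finitely many times, at which discs are merged, each disc is dilated about its center proportionally to $s$. We use two consequences.
\begin{itemize}
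\item If $\overline{B(x,r)}$ is an initial disc, then
\begin{equation}\label{G1}
B(x,rs/s_0)\text{ is contained in a disc of }\mathcal B(s).
\end{equation}
Indeed, $B(x,r)\subset B(x',r')$ implies $B(x,tr)\subset B(x,r+(t-1)r')\subset B(x',tr')$ for $t\ge1$.
\item Let $w$ be an $\Sone$-valued $H^1$ map outside the initial discs, let $D_B$ be its degree on $\p B$, and let $\mu\ge0$ be a weight. On the region swept out between the times $s_0$ and $\eta$,
\begin{equation}\label{G2}
\frac12\int\mu|\n w|^2\ge\pi\int_{s_0}^{\eta}\sum_{B\in\mathcal B(s)}\big(\inf_{\p B}\mu\big)D_B^2\,\frac{ds}s .
\end{equation}
This is the Cauchy-Schwarz inequality on each circle.
\end{itemize}
We fix $\eta\in(0,1)$ so small that a closed disc of radius at most $\eta$ which meets $\overline\Om$ lies in $\Om'$ and contains at most one center.

Apply \eqref{G2} to a canonical harmonic map, extended to $\Om'$, and to the discs $\overline{B(y,r)}$. All degrees are positive, so $\sum D_B^2\ge\sum D_y^2$ at all times. This gives $W_g\ge-C$, and so $\cW(\bk)$ is finite.

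For $w\in\mathcal A(\bz)$, grow the discs $\overline{B(z_j,r)}$ up to the time $1/2$, and use \eqref{ann} outside $B_2$. This gives $\cE(w)\ge-\pi kb^2\ln(2k)-\pi k^2\ln2$, and so $\tW_k$ is finite.

\section{A model problem and the upper bound}

In this section we study one vortex near one inclusion, and then construct test functions in $\Om$.

\subsection{One inclusion of size comparable to $\e$}\label{s:P}

We prove Proposition \ref{p:P}, except for \eqref{Pinfty}. That formula is proved in Section \ref{s:end} and is not used before.

Extending competitors by $e^{ik\theta}$ shows that $I_k(\lambda,R)-\pi k\ln R$ is nonincreasing in $R$. It is bounded below, because $I_0\ge0$ and $I_1(\lambda,R)\ge I_1(0,R)$. Hence $P$ is well defined. Minimizers have modulus at most $1$, so
\[
|I_k(\lambda,R)-I_k(\lambda',R)|\le|\lambda\om\,\triangle\,\lambda'\om| .
\]
It follows that $P$ is continuous, and that
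\begin{equation}\label{joint}
(I_1-I_0)(\lambda',R)-\pi\ln R\to\gamma-P(\lambda)\qquad\text{as }(\lambda',R)\to(\lambda,\infty).
\end{equation}
Testing $I_0$ with the constant $1$ gives $P(\lambda)\le\lim_RI_0(\lambda,R)\le\frac12(1-b^2)|\om|\lambda^2$.

For the lower bounds, fix $\tau>0$. Take a minimizer for $I_1(0,R_0)$ with $R_0$ large, extend it by $e^{i\theta}$, and translate one of its zeros to the origin. For $R\gg R_0$, cut off the difference between its phase and $\theta$ in $B_R\setminus B_{R/2}$. This difference is $O(R_0/R)$ and its gradient is $O(R_0/R^2)$. For all large $R$ we obtain a map $f$, equal to $e^{i\theta}$ on $\p B_R$, such that
\[
\int_{B_R}\Big(\frac12|\n f|^2+\frac14(1-|f|^2)^2\Big)\le\pi\ln R+\gamma+\tau,\qquad|f(x)|\le C_1|x| .
\]
By Proposition \ref{p:U}, the constant $C_1\ge1$ does not depend on $\tau$ or $R$.

Let $V_R$ be the minimizer for $I_0(\lambda,R)$. Testing $I_1$ with $V_Rf$ and using \eqref{split} in $B_R$, we get
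\[
(I_1-I_0)(\lambda,R)\le\pi\ln R+\gamma+\tau-\frac18\int_{B_{1/(2C_1)}}(1-V_R^4).
\]
By Proposition \ref{p:U}, $V_R\le V_{\lambda+1}$ in $B_{\lambda+1}$. If $\lambda>0$, then $V_{\lambda+1}<1$ there, by the strong maximum principle. Letting $R\to\infty$ and $\tau\to0$ gives $P(\lambda)>0$.

Now let $\lambda\to0$. Testing with $f$ gives $I_1(\lambda,R)\le\pi\ln R+\gamma+\tau+C\lambda^4$. The functions $V_R$, $R\ge2$, are uniformly Lipschitz and satisfy $\int(1-V_R^2)^2\le C\lambda^2$. Thus $V_R\to1$ on $B_1$, uniformly in $R$, and $I_0\ge\frac12(1-b^2)|\om|\lambda^2(1-o(1))$. The equivalent of $P$ at $0$ follows. \qed

\subsection{The energy of a vortex core}

Let $J(y,r)$ be the minimum of $F(\cdot,B(y,r))$ among maps equal to $e^{i\theta_y}$ on $\p B(y,r)$. Multiplying the boundary value by a unimodular constant does not change it.

\begin{lem}\label{l:core}
For fixed $y$, $z$ and fixed small $r>0$,
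\begin{align*}
J(y,r)&=\pi\ln(r/\e)+\gamma+o(1)&&\text{if }y\in\Om\text{ is not a center},\\
J(a_i,r)&=\pi\ln(r/\e)+\gamma-P(\lambda_i)+o(1)&&\text{if }\lambda_i<\infty,\\
J(a_i+\delta_iz,r\delta_i)&=b^2\big(\pi\ln(br\delta_i/\e)+\gamma\big)+o(1)&&\text{if }\lambda_i=\infty,\ z\in\om .
\end{align*}
\end{lem}

\begin{proof}
In the first case $U=1+O(e^{-c/\e})$ in the disc, and in the third $U=b+O(e^{-c\delta_i/\e})$. The energies are logarithmic in $1/\e$ and in $\delta_i/\e$ respectively. So we may replace $U$ by the constant and apply \eqref{gamma}.

In the second case, let $V$ minimize $E(\cdot,B(a_i,r))$ with boundary value $1$. Proposition \ref{p:U} gives $U/V=1+O(e^{-c/\e})$, so we may replace $U$ by $V$. By \eqref{split}, the minimum becomes $(I_1-I_0)(\delta_i/\e,r/\e)$. We conclude by \eqref{joint}.
\end{proof}

\subsection{Upper bound for the energy}

Call $\bk\in\mathcal K$ \emph{admissible} if $k_i\le1$ whenever $\lambda_i<\infty$. Put $\kappa=\pi|\ln\e|+\gamma$ and
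\[
\kappa_i(k)=\begin{cases}k\,(\kappa-P(\lambda_i))&\text{if }\lambda_i<\infty,\ k\in\{0,1\},\\[2pt]
\pi k^2|\ln\delta_i|+kb^2\big(\pi\ln(b\delta_i/\e)+\gamma\big)+\tW_k&\text{if }\lambda_i=\infty .\end{cases}
\]
For admissible $\bk$, define
\[
\cF(\bk)=\sum_i\kappa_i(k_i)+(d-|\bk|)\kappa+\cW(\bk).
\]

\begin{prop}\label{p:up}
For every admissible $\bk$, we have $F(v)\le\cF(\bk)+o(1)$.
\end{prop}

\begin{proof}
Fix $\tau>0$, and a configuration as in the definition of $\cW(\bk)$ with $W_g\le\cW(\bk)+\tau$. Near each of its points, $v_*=e^{i(D_y\theta_y+H_y)}$ with $H_y$ harmonic. In $\{r<|x-y|<2r\}$, interpolate between $H_y(y)$ and $H_y$, so that the map becomes a constant multiple of $e^{iD_y\theta_y}$ on $\p B(y,r)$. By \eqref{ann}, this changes the Dirichlet energy by $O(r^2)$. Since $U\le1$, for small $r$ the energy in $\Om_r$ is at most
\[
\pi\sum_yD_y^2|\ln r|+\cW(\bk)+2\tau .
\]

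We now fill the discs, omitting the constant factors. At each of the $d-|\bk|$ additional points, use a rescaled minimizer for $I_1(0,r/\e)$. As $U\le1$, the cost is at most $\kappa+\pi\ln r+o(1)$. If $\lambda_i<\infty$ and $k_i=1$, use a minimizer for $J(a_i,r)$. The cost is $\kappa_i(1)+\pi\ln r+o(1)$.

If $\lambda_i=\infty$ and $k=k_i\ge1$, choose $\bz$ and $w\in\mathcal A(\bz)$ with $\cE(w)<\tW_k+\tau$. Points have zero $H^1$ capacity in the plane, and by inversion so does the point at infinity. In view of \eqref{ann}, we may therefore assume that $\psi_j=0$ in $B(z_j,r')$ and $\psi_\infty=0$ outside $B_R$, for some small $r'$ and large $R$. In $B(a_i,r)$ use the map $w((x-a_i)/\delta_i)$, except in the discs $B(a_i+\delta_iz_j,r'\delta_i)$, where we use minimizers for $J$. Since $\hat U\to a$ almost everywhere and $U\le1$, the cost is at most
\[
\pi k^2\ln\frac r{R\delta_i}+\Big(\pi k^2\ln R+\pi kb^2|\ln r'|+\cE(w)\Big)+kb^2\Big(\pi\ln\frac{br'\delta_i}\e+\gamma\Big)+o(1).
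\]
This is at most $\kappa_i(k)+\pi k^2\ln r+\tau+o(1)$.

When we add the contributions, the terms in $\ln r$ cancel. Since $\tau$ is arbitrary, the result follows.
\end{proof}

We single out the divergent part of $\cF$. Let $\ell_i=\delta_i$ if $\lambda_i=\infty$, and $\ell_i=\e$ otherwise. Then $\ell_i\ge\e$, and $\om^i\subset B(a_i,\Lambda\ell_i)$ for a constant $\Lambda\ge1$. For $\bk\in\mathbb Z^M$ and an integer $n\ge0$, put
\[
\Psi(\bk,n)=\sum_i\Big(k_i^2|\ln\ell_i|+b^2|k_i|\ln\frac{\ell_i}\e\Big)+n|\ln\e|,\qquad\Psi_0=\min_{\bk\in\mathcal K}\Psi(\bk,d-|\bk|).
\]
Each of the following operations lowers $\Psi$ by a quantity which tends to $+\infty$:
\begin{itemize}
\item[(a)] lowering $n$, or one of the $|k_i|$, by one;
\item[(b)] replacing $(k_i,n)$ by $(k_i-1,n+1)$, when $\lambda_i<\infty$ and $k_i\ge2$.
\end{itemize}
By (a), $\Psi(\bk,n)\ge\Psi_0$ whenever $\sum|k_i|+n\ge d$. By (b), $\Psi_0$ is attained at an admissible $\bk$. For admissible $\bk$ we have $\cF(\bk)=\pi\Psi(\bk,d-|\bk|)+O(1)$. Hence
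\begin{equation}\label{rough}
F(v,\Om')\le\pi\Psi_0+C .
\end{equation}

\section{Locating the vortices}

We proceed in three steps:
\begin{itemize}
\item (Section \ref{s:pot}) we bound the potential energy;
\item (Section \ref{s:clu}) we group the bad discs into clusters at all scales, and find the degrees of the clusters;
\item (Section \ref{s:lim}) we pass to the limit in $\Om$ and near each inclusion.
\end{itemize}

\subsection{A bound for the potential energy}\label{s:pot}

\begin{prop}\label{p:pot}
The quantity $\Pi=\e^{-2}\int_\Om(1-|v|^2)^2$ is bounded.
\end{prop}

\begin{proof}
As in \cite{Sa}, we integrate over the levels of $|v|$. For $0<t<1$, let
\[
\Theta(t)=\frac12\int_{\Om'\cap\{|v|>t\}}U^2\Big|\n\frac v{|v|}\Big|^2 .
\]
By Fubini's theorem,
\begin{equation}\label{layer}
F(v,\Om')\ge\frac{b^4}4\Pi+\int_0^12t\,\Theta(t)\,dt .
\end{equation}
If $|v(x)|\le t$, the gradient bound shows that $B(x,c(1-t)\e)$ contributes at least $c(1-t)^4$ to $\Pi$. By Vitali's lemma, $\{|v|\le t\}$ is covered by finitely many discs, centered in $\Om$, whose radii add up to
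\[
r=C(1+\Pi)(1-t)^{-3}\e\ \ge\ \e .
\]
We claim that
\begin{equation}\label{claim}
\Theta(t)\ge\pi\Psi_0-C\ln(r/\e)-C .
\end{equation}
Inserting \eqref{claim} in \eqref{layer} and using \eqref{rough} gives $\frac{b^4}4\Pi\le C\ln(1+\Pi)+C$, which proves the proposition.

To prove \eqref{claim}, add the discs $\overline{B(a_i,r)}$ to the covering. The radii now add up to $s_0=(M+1)r$. If $s_0\ge\eta$, then \eqref{claim} holds because $\Psi_0\le d|\ln\e|$. Otherwise, grow the discs until the time $\eta$. Put
\[
\sigma_i=\max\{s_0,\,2\Lambda(M+1)\ell_i\}<\eta .
\]
Let $B^i(s)$ be the disc of $\mathcal B(s)$ which contains $a_i$. By \eqref{G1},
\begin{equation}\label{far}
\dist\big(\om^i,\R^2\setminus B^i(s)\big)\ge\frac{s}{2(M+1)}\qquad\text{for }s\ge\sigma_i .
\end{equation}

Let $S_i(s)$ be the sum of $D_B^2$ over the discs of $\mathcal B(s)$ contained in $B^i(\eta)$. Choose $s_i\in[\sigma_i,\eta]$ at which this integer is smallest. Let $k_i$ be the degree of $B^i(s_i)$. Let $n_i$ be the sum of $|D_B|$ over the other discs of $\mathcal B(s_i)$ contained in $B^i(\eta)$. Let $n_0$ be the sum of $|D_B|$ over the discs of $\mathcal B(\eta)$ which contain no center. The total degree is $d$, so $\sum|k_i|+\sum_{i\ge0}n_i\ge d$.

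Let $B\in\mathcal B(s)$. By \eqref{far}, the circle $\p B$ is at distance at least $cs$ from $\om^i$, unless $s<\sigma_i$ and $B\subset B^i(s_i)$. On circles which are not exceptional for any $i$, Proposition \ref{p:U} gives
\[
U^2\ge\mu(s):=(1-Ce^{-cs/\e})^+ .
\]
On the exceptional circles we use $U^2\ge b^2$. Consider now the sum in \eqref{G2}, with weight $U^2$. The discs contained in $B^i(\eta)$ contribute at least
\[
\mu(s)(k_i^2+n_i)\quad\text{if }s\ge\sigma_i,\qquad\qquad b^2|k_i|+\mu(s)n_i\quad\text{if }s<\sigma_i .
\]
The first bound comes from the choice of $s_i$, and the second from the additivity of degrees. The remaining discs contribute at least $\mu(s)n_0$.

These bounds stay valid if the integers $|k_i|$ and $n_i$ are lowered. We may thus assume that $\bk\in\mathcal K$ and that $n:=\sum_{i\ge0}n_i=d-|\bk|$. For $\sigma\ge\e$ we have $\int_\sigma^\eta\mu(s)\,ds/s\ge\ln(\eta/\sigma)-C$. Hence
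\[
\frac{\Theta(t)}\pi\ge\sum_i\Big(k_i^2\ln\frac\eta{\sigma_i}+b^2k_i\ln\frac{\sigma_i}{s_0}\Big)+n\ln\frac\eta{s_0}-C .
\]
Since $\ell_i\le\sigma_i\le C\ell_ir/\e$, the right-hand side is at least $\Psi(\bk,n)-C\ln(r/\e)-C$. This proves \eqref{claim}.
\end{proof}

\begin{lem}\label{l:ann}
Let $A=\{r<|x-x_0|<R\}\subset\Om'$ with $r\ge\e$. Assume that $|v|\ge\frac12$ in $A$, and let $D$ be the degree of $v$ there. Then
\[
F(v,A)\ge\pi\mu D^2\ln\frac Rr-CD^2\frac\e r
\]
with $\mu=b^2$. If $\dist(x,\om_\delta)\ge\frac12|x-x_0|$ in $A$, the same holds with $\mu=1$.
\end{lem}

\begin{proof}
Let $h(s)$ be the mean of $\mu(U|v|)^{-2}$ on $\p B(x_0,s)$. By the Cauchy-Schwarz inequality,
\[
\frac12\int_{\p B(x_0,s)}U^2|\n v|^2\ge\frac{\pi\mu D^2}{s\,h(s)}\ge\frac{\pi\mu D^2}s\big(1-(h(s)-1)\big).
\]
In both cases $\mu(U|v|)^{-2}-1\le C(1-|v|^2)+Ce^{-cs/\e}$ on this circle. Therefore
\[
\int_r^R(h-1)\frac{ds}s\le C\int_A\frac{1-|v|^2}{|x-x_0|^2}+C\frac\e r\le C(\sqrt\Pi+1)\frac\e r .\qedhere
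\]
\end{proof}

\subsection{The bad discs}\label{s:clu}

\begin{prop}\label{p:str}
Along a subsequence there are a constant $K$ and points $x_1,\dots,x_d$, with $x_j\to y_j\in\overline\Om$, such that the following hold. We write $Y=\{y_1,\dots,y_d\}$, $D_y=\#\{j:y_j=y\}$ and $k_i=\#\{j:y_j=a_i\}$.
\begin{enumerate}
\item The discs $B(x_j,K\e)$ are disjoint, and $v$ has degree $1$ on their boundaries. Outside them $|v|\ge\frac12$, except in a bounded number of discs of radius $K\e$ and degree $0$ which converge to points of $\p\Om$.
\item $\bk$ is admissible, and $D_y=1$ if $y\in Y$ is not a center.
\item If $\lambda_i=\infty$, the points $(x_j-a_i)/\delta_i$ with $y_j=a_i$ converge to distinct points $z_j\in\overline\om$.
\item If $|x_j-a_i|\gg\e$ for all $j$, then $F(v,B(a_i,R\e))\to0$ for each fixed $R$.
\item With $C$ independent of small $r$ and large $R$,
\begin{equation}\label{macro}
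\limsup F\Big(v,\Om'\setminus\bigcup_{y\in Y}B(y,r)\Big)\le\pi\sum_yD_y^2|\ln r|+C,
\end{equation}
and, if $\lambda_i=\infty$,
\begin{equation}\label{micro}
\limsup F\Big(v,B(a_i,R\delta_i)\setminus\bigcup_{y_j=a_i}B(a_i+\delta_iz_j,r\delta_i)\Big)\le\pi k_i^2\ln R+\pi k_ib^2|\ln r|+C .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Step 1:} Clusters.

Take a maximal $\e$-separated subset of $\{|v|<\frac12\}$, and call its elements \emph{bad points}. By the gradient bound, the disc of radius $c\e$ around a bad point contributes at least $c$ to $\Pi$. So the number of bad points is bounded, and we may assume it is constant. Outside the discs of radius $\e$ around them, $|v|\ge\frac12$. Let $X$ be the family made of the bad points and the centers. We may assume that each $x\in X$ converges, and that $\dist(x,\om^i)/\delta_i$ has a limit in $[0,\infty]$ for each $i$.

Consider the finitely many sequences $\e$, $\ell_i$, $1$, and $\e+|x-x'|$ for $x,x'\in X$. After extraction, all their ratios converge in $[0,\infty]$. So there are scales
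\[
\e=s_0\ll s_1\ll\dots\ll s_Q=1
\]
such that each of these sequences is comparable to one of the $s_q$. Let $s_{q_i}$ be the scale of $\ell_i$. Then $q_i<Q$, and $q_i=0$ exactly when $\lambda_i<\infty$. Put $t_q=\ln(s_{q+1}/s_q)\to\infty$.

For $0\le q<Q$, a \emph{$q$-cluster} is an equivalence class of $X$ for the relation $|x-x'|=O(s_q)$. Distinct $q$-clusters are at distance at least $cs_{q+1}$, and a cluster contains at most one center. In each $q$-cluster $\cC$ choose a point $x_\cC$, taking the center if there is one. Set
\[
A_\cC=\{Ks_q<|x-x_\cC|<s_{q+1}/K\}.
\]
If $K$ is a large constant, the annuli of all clusters of all levels are pairwise disjoint and lie in $\Om'$, and $|v|\ge\frac12$ in them.

Let $D_\cC$ be the degree of $v$ in $A_\cC$. Degrees add up when clusters are united, and at each level their sum is $d$. They are bounded at level $0$, by the gradient bound. So we may assume that they are all constant along the sequence.

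Put $\mu_\cC=b^2$ if, for some $i$, we have $q<q_i$ and $\dist(x_\cC,\om^i)\ll\delta_i$. Put $\mu_\cC=1$ otherwise. In the latter case, for each $i$, one of the following holds:
\begin{itemize}
\item $\dist(x_\cC,\om^i)\ge cs_{q+1}$;
\item $q\ge q_i$, $x_\cC=a_i$ and $\om^i\subset B(a_i,Cs_q)$.
\end{itemize}
For large $K$, either one gives $\dist(x,\om^i)\ge\frac12|x-x_\cC|$ in $A_\cC$. So Lemma \ref{l:ann} applies in $A_\cC$ with $\mu=\mu_\cC$, and
\begin{equation}\label{sumC}
F\Big(v,\bigcup A_\cC\Big)\ge\pi\sum_{q<Q}t_q\sum_{q\text{-clusters}}\mu_\cC D_\cC^2-C .
\end{equation}

\noindent{\bf Step 2:} The degrees of the clusters.

Let $\mathcal T_i$ be the $(Q-1)$-cluster of $a_i$. Let $S^i_q$ be the sum of $\mu_\cC D_\cC^2$ over the $q$-clusters contained in $\mathcal T_i$, and let $S^0_q$ be the sum over the $q$-clusters contained in no $\mathcal T_i$. Let $n_0$ be the sum of $|D_\cC|$ over the $(Q-1)$-clusters without a center.

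For each $i$, choose a level $q(i)\ge q_i$ which minimizes $S^i_q$ among $q\ge q_i$. Let $k_i$ now denote the degree of the $q(i)$-cluster of $a_i$. Let $n_i$ be the sum of $|D_\cC|$ over the other $q(i)$-clusters in $\mathcal T_i$. Every cluster in $\mathcal T_i$ with weight $b^2$ is contained in the $q(i)$-cluster of $a_i$. Consequently,
\begin{equation}\label{three}
S^i_q\ge k_i^2+n_i\ \ (q\ge q_i),\qquad S^i_q\ge b^2|k_i|+n_i\ \ (q<q_i),\qquad S^0_q\ge n_0 .
\end{equation}
Put $n=\sum_{i\ge0}n_i$, so that $\sum|k_i|+n\ge d$. Multiplied by $t_q$ and summed, the right-hand sides of \eqref{three} give $\Psi(\bk,n)+O(1)\ge\Psi_0-C$. By \eqref{sumC} and \eqref{rough}, the left-hand sides give at most $\Psi_0+C$.

All the quantities in \eqref{three} are constant along the sequence, while $t_q\to\infty$. Hence \emph{all the inequalities in \eqref{three} are equalities}, and $\Psi(\bk,n)\le\Psi_0+C$.

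In particular, $S^i_q$ does not depend on $q\ge q_i$. We may therefore repeat the argument with $q(i)=Q-1$. Now $k_i$ is the degree of $\mathcal T_i$ and $n_i=0$, and we have
\[
S^i_q=k_i^2\ \ (q\ge q_i),\qquad S^i_q=b^2|k_i|\ \ (q<q_i),\qquad S^0_q=n_0,\qquad\Psi(\bk,n_0)\le\Psi_0+C .
\]
By (a), $\sum|k_i|+n_0=d$. As the degrees add up to $d$, all $(Q-1)$-clusters have nonnegative degree. By (b), $\bk$ is admissible. The equalities now have the following consequences.
\begin{itemize}
\item At each level, $\sum(D_\cC^2-D_\cC)=0$, where the sum is over the clusters outside all the $\mathcal T_i$. The same holds for the clusters inside $\mathcal T_i$ if $\lambda_i<\infty$. All these degrees are therefore $0$ or $1$.
\item If $\lambda_i=\infty$ and $q<q_i$, then $\sum(\mu_\cC D_\cC^2-b^2D_\cC)=0$ over the $q$-clusters in $\mathcal T_i$. Each term is nonnegative. So either $D_\cC=0$, or $D_\cC=1$ and $\mu_\cC=b^2$.
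\end{itemize}
Thus exactly $d$ of the $0$-clusters have degree $1$, and the others have degree $0$. Let $x_1,\dots,x_d$ be the chosen points of the former. Then $k_i$ is the number defined in the statement, and assertion 2 holds.

If $\lambda_i=\infty$ and $y_j=a_i$, the $0$-cluster of $x_j$ has weight $b^2$. So, after extraction, $(x_j-a_i)/\delta_i\to z_j\in\overline\om$. Two equal limits would give a $(q_i-1)$-cluster of degree at least $2$. This proves assertion 3.

\medskip\noindent{\bf Step 3:} Distribution of the energy.

The lower bound \eqref{sumC} matches \eqref{rough} up to a constant. So the energy outside the annuli $A_\cC$ is bounded. Next, let $A\subset A_\cC$ be a concentric annulus with radii $r_1<r_2$. Apply Lemma \ref{l:ann} to the components of $A_\cC\setminus\overline A$ and to all the other annuli. This gives
\begin{equation}\label{sub}
F(v,A)\le\pi\mu_\cC D_\cC^2\ln(r_2/r_1)+C .
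\end{equation}
In particular, the annuli of degree $0$ carry bounded energy.

Among the annuli of nonzero degree, only those of level $Q-1$ meet the set in \eqref{macro}, and they do so in $\{|x-x_\cC|>r/2\}$. The set in \eqref{micro} meets only the annulus of level $q_i$ around $a_i$, in $\{|x-a_i|<R\delta_i\}$, and $k_i$ annuli of level $q_i-1$, in $\{|x-x_\cC|>r\delta_i/2\}$. Assertion 5 thus follows from \eqref{sub}.

\medskip\noindent{\bf Step 4:} Clusters of degree $0$.

Let $\cC$ be a $0$-cluster of degree $0$ whose limit lies in $\Om$. Since $F(v,A_\cC)\le C$, there is a radius $s$ between $\e(s_1/\e)^{1/3}$ and $\e(s_1/\e)^{2/3}$ such that
\[
s\int_{\p B(x_\cC,s)}\Big\{|\n v|^2+\frac1{\e^2}(1-|v|^2)^2\Big\}\le\frac C{t_0}\to0 .
\]
We have $\e\ll s\ll1$, so $B(x_\cC,s)\subset\Om$. On the circle write $v=\rho e^{i\phi}$, and let $\bar\phi$ be the mean of $\phi$. On the concentric circle of radius $ts$, $0\le t\le1$, consider the map
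\[
\big(1-t(1-\rho)\big)\,e^{i(\bar\phi+t(\phi-\bar\phi))} .
\]
By Poincar\'e's inequality on the circle, its energy in the disc is at most $C/t_0$. Since $v$ is a minimizer, $F(v,B(x_\cC,s))\to0$. Hence $\cC$ contains no bad point, which gives assertion 1. Applying this to the $0$-cluster of $a_i$ gives assertion 4.
\end{proof}

\subsection{The limiting maps}\label{s:lim}

\begin{prop}\label{p:lim}
Along a further subsequence, the following hold.
\begin{enumerate}
\item $Y\subset\Om$, and $v$ converges weakly in each $H^1(\Om_r)$ to the canonical harmonic map $v_*$ of $(Y,D)$. Locally in $\Om\setminus(Y\cup\{a_1,\dots,a_M\})$, the convergence is smooth and $1-|v|=O(\e^2)$.
\item Let $\lambda_i=\infty$ and $k_i\ge1$, and let $\bz^i$ be the family of the $z_j$ with $y_j=a_i$. These points lie in $\om$, and $\hat v$ converges weakly in $H^1_{\rm loc}(\R^2\setminus\bz^i)$ to some $w_i\in\mathcal A(\bz^i)$. Locally in $\om\setminus\bz^i$, the convergence is smooth and $1-|\hat v|=O(\e^2/\delta_i^2)$. The phases $\psi_j$ of $w_i$ are harmonic near $z_j$.
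\end{enumerate}
\end{prop}

\begin{proof}
We start with assertion 2. By \eqref{micro}, a subsequence of $\hat v$ converges weakly in $H^1_{\rm loc}(\R^2\setminus\bz^i)$ to an $\Sone$-valued map $w_i$. On almost every circle, a further subsequence is bounded in $H^1$ and so converges uniformly. Therefore $w_i$ has degree $1$ around each $z_j$ and degree $k_i$ at infinity. We define $\psi_j$ and $\psi_\infty$ accordingly. Since $\hat U\to a$ almost everywhere, lower semicontinuity gives
\[
\frac12\int_{B_R\setminus\bigcup B(z_j,r)}a^2|\n w_i|^2\le\pi k_i^2\ln R+\pi k_ib^2|\ln r|+C .
\]
Near $z_j$, write $a^2=b^2+(1-b^2)\mathbf 1_{\R^2\setminus\om}$. Use \eqref{ann} there and near infinity, and let $r\to0$ and $R\to\infty$. We find that $\n\psi_j,\n\psi_\infty\in L^2$, and that $\n w_i\in L^2(B(z_j,r_0)\setminus\om)$ for small $r_0$.

It follows that $|\n\theta_{z_j}|^2=|x-z_j|^{-2}$ is integrable on $B(z_j,r_0)\setminus\om$. If $z_j\in\p\om$, then by \eqref{D} its integral over $B(z_j,r)\setminus\om$ is at least $c_0$ for every $r$, which is impossible. So $z_j\in\om$ and $w_i\in\mathcal A(\bz^i)$.

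Lemma \ref{l:reg} applies to $\hat u/b$ in $\om\setminus\bz^i$, with $\xi=\e/(b\delta_i)$. Together with the estimates on $\hat U$, it gives the smooth convergence and the bound on the modulus. It also shows that $\psi_j$ is harmonic in a punctured neighborhood of $z_j$. The singularity is removable, since $\n\psi_j\in L^2$.

Assertion 1 is obtained in the same way from \eqref{macro}. We get a weak limit $v_*\in H^1_{\rm loc}(\Om'\setminus Y,\Sone)$, of the form $e^{i(D_y\theta_y+H_y)}$ near $y\in Y$, with $\n H_y\in L^2$. Outside $\Om$, the gradient of $v_*$ is bounded. If $y\in\p\Om$, then $|x-y|^{-2}$ would be integrable on $B(y,r_0)\setminus\Om$, which is false. Thus $Y\subset\Om$, and $v_*=e^{i\varphi}\prod e^{iD_y\theta_y}$ with $\varphi\in H^1(\Om)$.

Lemma \ref{l:reg}, applied to $u$, gives the smooth convergence and the bound on the modulus. It shows that $\varphi$ is harmonic outside finitely many points, hence in $\Om$. Since $v_*=g$ on $\p\Om$, it is the canonical harmonic map.
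\end{proof}

\section{Proofs of Theorems \ref{t:1} and \ref{t:2}}

We keep the subsequence and the notation of Propositions \ref{p:str} and \ref{p:lim}. We prove a lower bound matching Proposition \ref{p:up}, count the zeros, and then solve the discrete problem.

\subsection{Lower bound}\label{s:low}

Fix a small $r>0$. By lower semicontinuity, $\liminf F(v,\Om_r)\ge\frac12\int_{\Om_r}|\n v_*|^2$. Put
\[
\Delta(r)=\limsup F(v,\Om_r)-\frac12\int_{\Om_r}|\n v_*|^2\ \ge0 .
\]
Lower semicontinuity on $\Om_{r'}\setminus\Om_r$ shows that $\Delta(r')\ge\Delta(r)$ for $r'<r$.

Let $y\in Y$, and assume that $y$ is not a center with $\lambda_i=\infty$. Then $D_y=1$. On $\p B(y,r)$ we have $v=\rho e^{i(\theta_y+h)}$, where $\rho\to1$ and $h\to H_y$ in $C^1$, and $1-\rho=O(\e^2)$. Extend $v|_{B(y,r)}$ to $B(y,2r)$ by interpolating, linearly in the radius, from $(\rho,h)$ to $(1,H_y(y))$. By \eqref{ann}, the added energy is at most $\pi\ln2+Cr^2+o(1)$. Hence
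\begin{equation}\label{glue}
F(v,B(y,r))\ge J(y,2r)-\pi\ln2-Cr^2-o(1).
\end{equation}
By Lemma \ref{l:core}, the right-hand side equals $\kappa+\pi\ln r-Cr^2-o(1)$ if $y$ is not a center. If $y=a_i$, the same holds with $\kappa_i(1)$ in place of $\kappa$.

Now let $y=a_i$ with $\lambda_i=\infty$, and put $k=k_i$. Fix a large $R$ and a small $r'$, and split $B(a_i,r)$ into three parts.
\begin{itemize}
\item In $\{R\delta_i<|x-a_i|<r\}$ we have $|v|\ge\frac12$, and the degree is $k$. Since $\e\ll\delta_i$, Lemma \ref{l:ann} bounds the energy below by $\pi k^2\ln(r/(R\delta_i))-o(1)$.
\item In $B(a_i,R\delta_i)\setminus\bigcup B(a_i+\delta_iz_j,r'\delta_i)$, the energy is at least
\[
\frac12\int_{B_R\setminus\bigcup B(z_j,r')}a^2|\n w_i|^2-o(1).
\]
\item In each disc $B(a_i+\delta_iz_j,r'\delta_i)$, we apply the argument for \eqref{glue} to $\hat v$. The added energy is now at most $\pi b^2\ln2+Cr'^2+o(1)$. By Lemma \ref{l:core}, the energy of the disc is at least $b^2(\pi\ln(br'\delta_i/\e)+\gamma)-Cr'^2-o(1)$.
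\end{itemize}
Adding these bounds, and then letting $r'\to0$ and $R\to\infty$, we obtain
\[
\liminf\big\{F(v,B(a_i,r))-\kappa_i(k)-\pi k^2\ln r\big\}\ge\cE(w_i)-\tW_k\ge\tW(\bz^i)-\tW_k .
\]

We sum over $\Om_r$ and the discs $B(y,r)$, let $r\to0$, and use \eqref{Wg}. This gives $\liminf\{F(v)-\cF(\bk)\}\ge0$, and also
\begin{equation}\label{defects}
\limsup\{F(v)-\cF(\bk)\}\ge\sup_r\Delta(r)+\big[W_g(Y,D)-\cW(\bk)\big]+\sum_{\lambda_i=\infty,\ k_i\ge1}\big[\tW(\bz^i)-\tW_{k_i}\big].
\end{equation}
The left-hand side of \eqref{defects} is at most $0$ by Proposition \ref{p:up}, and every term on the right is nonnegative. So all of these terms vanish. Using Proposition \ref{p:up} once more,
\begin{equation}\label{exp}
F(v)=\cF(\bk)+o(1)=\min_{\bk'\text{ admissible}}\cF(\bk')+o(1).
\end{equation}

Since $\Delta(r)=0$, we have $U\n v\to\n v_*$ strongly in $L^2(\Om_r)$, and the potential energy in $\Om_r$ tends to $0$. The first fact gives $v\to v_*$ in $H^1(\Om_r)$. The second, with the gradient bound, gives $|v|\to1$ uniformly in $\Om_r$.

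\subsection{Number and position of the zeros}

By the last remark and Proposition \ref{p:str}, all the zeros of $v$ lie in the discs $B(x_j,K\e)$. Each of these lies in one of the following disjoint discs: $B(a_i+\delta_iz_j,r\delta_i)$ if $y_j=a_i$ and $\lambda_i=\infty$, and $B(y_j,r)$ otherwise.

On the boundary of such a disc, the angular derivative of the phase of $u$ converges uniformly to $1+O(r)$, by Proposition \ref{p:lim}. For small $r$, Lemma \ref{l:zero} gives exactly one zero in the disc. At this zero, $\det\n v=U^{-2}\det\n u>0$.

Thus $v$ has exactly $d$ zeros, one in each $B(x_j,K\e)$. The objects $Y$, $D_y$ and $\bk$ of Proposition \ref{p:str} are therefore those of Theorem \ref{t:1}. Assertions 2 and 3 of the theorem are proved, and so is assertion 1, apart from the statement about $\cH$.

We turn to assertion 4. We already know that $\bk$ is admissible. Let $0<\lambda_i<\infty$ and $k_i=1$, and suppose that $|x_j-a_i|\gg\e$ for all $j$ along a subsequence. In $B(a_i,r)$ we have $1-U\le Ce^{-c|x-a_i|/\e}$, and the energy density is at most $C\e^{-2}$. Moreover, $F(v,B(a_i,R\e))\to0$ for each $R$, by Proposition \ref{p:str}. So replacing $U$ by $1$ changes $F(v,B(a_i,r))$ by $o(1)$. The argument for \eqref{glue}, with $U$ replaced by $1$, then gives
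\[
F(v,B(a_i,r))\ge\kappa+\pi\ln r-Cr^2-o(1).
\]
This adds $\kappa-\kappa_i(1)=P(\lambda_i)>0$ to the right-hand side of \eqref{defects}, which is a contradiction.

\subsection{End of the proofs of Proposition \ref{p:P} and Theorem \ref{t:1}}\label{s:end}

Let $\lambda\to\infty$ along a sequence. Choose $R\gg\lambda$ so large that
\[
(I_1-I_0)(\lambda,R)=\pi\ln R+\gamma-P(\lambda)+o(1).
\]
By \eqref{split}, the left-hand side is $\min F$ for the data $\Om=B_1$, $g=e^{i\theta}$, $M=1$, $a_1=0$, $\e=1/R$, $\delta_1=\lambda/R$. For these data $\cW(1)=0$ and $\cF(0)-\cF(1)\to+\infty$. So \eqref{exp} gives $\kappa-P(\lambda)=\kappa_1(1)+o(1)$ along a subsequence. This is \eqref{Pinfty}. As the sequence was arbitrary, Proposition \ref{p:P} is proved.

We return to general data. If $\lambda_i=\infty$, then \eqref{beta} and \eqref{Pinfty} give
\[
\beta_l(\e,\delta_i)=\kappa+\kappa_i(l-1)-\kappa_i(l)+o(1)\qquad(l\ge1).
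\]
If $\lambda_i<\infty$, this holds for $l=1$, by the continuity of $P$. Hence $\cF=d\kappa+\cH+o(1)$ on admissible vectors.

If $\lambda_i<\infty$, we also have $\beta_l(\e,\delta_i)\to-\infty$ for $l\ge2$. So the minimizers of $\cH$ on $\mathcal K$ are eventually admissible. Now \eqref{exp} gives \eqref{main} and $\cH(\bk)=\min\cH+o(1)$.

We have shown that every sequence of minimizers has a subsequence along which all the conclusions of Theorem \ref{t:1} hold. Arguing by contradiction, we see that \eqref{main} and the statement on the number of zeros hold without extraction. \qed

\subsection{Proof of Theorem \ref{t:2}}

Write $\beta_l=\beta_l(\e,\delta)$. For every $l\ge1$ we have $\beta_l-\beta_{l+1}\to+\infty$. Indeed, this difference is $2\pi|\ln\delta|+O(1)$ if $l\ge2$ or $\delta\gg\e$. In the remaining case, $\beta_1$ is bounded and $\beta_2\to-\infty$. Also, $\beta_l\to+\infty$ if $\delta\gg\e^{\alpha_l}$, and $\beta_l\to-\infty$ if $l\ge2$ and $\delta\ll\e^{\alpha_l}$.

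The function $\cW$ takes finitely many values, and $\cH(\bk)=\min\cH+o(1)$. Compare $\bk$ with the vectors obtained by moving, removing or adding one unit. This shows that:
\begin{itemize}
\item[(i)] $|k_i-k_j|\le1$ for all $i,j$;
\item[(ii)] if $\beta_l\to-\infty$, then $k_i<l$ for all $i$;
\item[(iii)] if $\beta_l\to+\infty$ and $|\bk|<d$, then $k_i\ge l$ for all $i$.
\end{itemize}
Recall that $(m-1)M<d\le mM$.

If $\beta_m\to+\infty$, then (iii) forces $|\bk|=d$. By (i), $N$ entries of $\bk$ equal $m$ and the others equal $m-1$. All such vectors have the same total binding energy, so $\cW(\bk)=\cW_N$. Theorem \ref{t:1} and \eqref{exp} now give assertion 1.

In the situation of assertion 2, (ii) gives $k_i\le k$. Thus $|\bk|<d$, and (iii) gives $k_i=k$. The rest follows from Theorem \ref{t:1}.

If $\delta\ll\e$, then $k_i\le1$ and $\beta_1\to0$. So all the $D_y$ equal $1$, and $W_g(Y,D)=\cW(\bk)\le\cW(0,\dots,0)$. This is assertion 3.

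For assertion 4, we may assume that $\beta_m\to\beta\in[-\infty,+\infty]$. The case $\beta=+\infty$ was treated above. If $\beta=-\infty$, then $|\bk|<d$ by (ii). If $\beta$ is finite, then $\beta_{m+1}\to-\infty$, and $\beta_{m-1}\to+\infty$ when $m\ge2$. By (i)--(iii), all the $k_i$ belong to $\{m-1,m\}$. The number $j$ of entries equal to $m$ must then minimize $\cW_j-j\beta$ over $0\le j\le N$. The value $j=N$ is the only minimizer if $\beta>\beta_*$, and it is not a minimizer if $\beta<\beta_*$. \qed

\appendix

\section{Proof of Proposition \ref{p:U}}\label{a:U}

By truncation, $E$ has a minimizer $U$ with $b\le U\le1$ among real functions equal to $1$ on $\p\Om$. It solves $-\e^2\Delta U=U(a_\delta^2-U^2)$. Multiplying this equation by $U(1-|v|^2)$ and integrating by parts gives \eqref{split}. In turn, \eqref{split} shows that $U$ is the only minimizer among complex maps.

Replacing $v$ by $v/\max(1,|v|)$ shows that $|v|\le1$. Thus $U$ and $u$ are bounded by $1$, their Laplacians are bounded by $\e^{-2}$, and their boundary values are smooth and fixed. Elliptic estimates at the scale $\e$, up to the boundary, give assertion 1.

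Let $R=\dist(x,\p\om_\delta)$. In $B(x,R)\cap\Om$ the function $a_\delta$ is constant, and $h=|U-a_\delta|$ satisfies
\[
\e^2\Delta h=U(U+a_\delta)h\ge b^2h .
\]
Moreover, $h\le1$, and $h=0$ on $\p\Om$. The function
\[
\bar h(y)=2e^{-bR/(\sqrt2\,\e)}\sum_{j=1}^2\cosh\frac{b(y_j-x_j)}\e
\]
solves $\e^2\Delta\bar h=b^2\bar h$ and is at least $1$ on $\p B(x,R)$. By the maximum principle $h(x)\le\bar h(x)$, which is assertion 2.

Finally, $f=U_1/U_2$ solves $-\e^2\Div(U_2^2\n f)=U_2^4f(1-f^2)$. The right-hand side is negative where $f>1$ and positive where $f<1$. Assertion 3 follows from the maximum principle. \qed

\section{Proof of Lemma \ref{l:reg}}\label{a:reg}

Suppose that $|f|$ does not tend to $1$ locally uniformly. A blow-up at the scale $\xi$ gives an entire solution $f_0$ of $-\Delta f_0=f_0(1-|f_0|^2)$, of finite energy, with $|f_0(0)|\ne1$. There are radii $R\to\infty$ for which $R$ times the energy on $\p B_R$ tends to $0$. Pohozaev's identity on these discs gives $\int(1-|f_0|^2)^2=0$, a contradiction.

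So, on any disc compactly contained in $G$, we have $f=\rho e^{i\phi}$ with $\rho\to1$ uniformly. With $\sigma=(1-\rho)/\xi^2$, the equation reads
\begin{equation}\label{sys}
\Div(\rho^2\n\phi)=0,\qquad-\xi^2\Delta\sigma+\rho(1+\rho)\sigma=\rho|\n\phi|^2 .
\end{equation}
The coefficient in the first equation tends to $1$ uniformly. By the Calder\'on-Zygmund estimates, $\n\phi$ is therefore bounded in $L^q_{\rm loc}$ for every $q<\infty$.

Let $h$ solve $-\xi^2\Delta h+\rho(1+\rho)h=h_0$, let $q\ge2$, and let $\zeta$ be a cutoff function. Testing with $\zeta^2|h|^{q-2}h$ gives
\[
\int\zeta^2|h|^q\le C\int\zeta^2|h_0|^q+C\xi^2\int|\n\zeta|^2|h|^q .
\]
Iterating on finitely many nested discs, we get, for $B'\Subset B$,
\begin{equation}\label{Lq}
\|h\|_{L^q(B')}\le C\|h_0\|_{L^q(B)}+C\xi^2\|h\|_{L^q(B)} .
\end{equation}
Since $\xi^2\sigma=1-\rho$ is bounded, $\sigma$ is bounded in every $L^q_{\rm loc}$.

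Assume now that $\n\phi$ and $\sigma$ are bounded in $W^{j,q}_{\rm loc}$ for all $q$. The identity $\Delta\rho=\rho|\n\phi|^2-\rho(1+\rho)\sigma$ bounds $\rho$ in $W^{j+2,q}_{\rm loc}$. The first equation in \eqref{sys} then bounds $\n\phi$ in $W^{j+1,q}_{\rm loc}$. Differentiating the second equation $j+1$ times and using \eqref{Lq}, we bound $\sigma$ in $W^{j+1,q}_{\rm loc}$. By induction, $\n\phi$ and $\sigma$ are bounded in $C^j_{\rm loc}$ for all $j$, and the lemma follows. \qed

\section{Proof of Lemma \ref{l:zero}}\label{a:zero}

For $t\in\R$, the function $f_t=\operatorname{Im}(e^{-it}u)\in C^1(\overline B)$ solves $\Delta f_t+Vf_t=0$, where $V=\e^{-2}(a_\delta^2-|u|^2)$ is bounded. By assumption, $f_t$ is positive on one open arc of $\p B$, negative on another, and zero at their two common endpoints.

We first show that $\{f_t>0\}\cap B$ and $\{f_t<0\}\cap B$ are connected. Otherwise one of them has a component $G$ whose closure does not meet the corresponding arc, and then $f_t=0$ on $\p G$. Changing the sign of $f_t$ in $G$ changes neither $|u|$ nor $|\n u|$. It thus produces another minimizer, with the same $V$. Subtracting the two equations, we see that $f_t\mathbf 1_G$ solves $\Delta f+Vf=0$ in $B$. This function has one sign, vanishes on an open set, and is not identically zero. That contradicts the strong maximum principle.

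We now use the Hartman-Wintner theorem (\cite{HW}, see also \cite{CF}). It states that a nontrivial $C^1$ solution of $\Delta f+Vf=0$ in a planar domain, with $V$ bounded, has near any point $x_0$ the form $p(x-x_0)+o(|x-x_0|^l)$. Here $p$ is a nonzero homogeneous harmonic polynomial of some degree $l$.

Suppose that $f_t$ and $\n f_t$ both vanish at $x_0\in B$. Then $l\ge2$, so there are four short segments issuing from $x_0$ on which the sign of $f_t$ alternates. Join the two positive segments by a path in $\{f_t>0\}$. We obtain a Jordan curve through $x_0$ which separates the two negative segments. This contradicts the connectedness of $\{f_t<0\}\cap B$. Hence
\begin{equation}\label{nocrit}
\n f_t\ne0\quad\text{on }\{f_t=0\}\cap B,\quad\text{for every }t .
\end{equation}

By \eqref{nocrit}, $\n u$ is invertible at each zero of $u$, so there are finitely many zeros. Consider the continuous vector field $j=\operatorname{Im}(\bar u\n u)$. At a point where $u=|u|e^{it}\ne0$, we have $j=|u|\n f_t\ne0$. Near a zero $x_0$,
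\[
j(x)=\det\n u(x_0)\,(x-x_0)^\perp+o(|x-x_0|),
\]
so $j$ has index $+1$ at $x_0$, whatever the sign of the determinant. On $\p B$ the tangential component of $j$ is positive, so the indices add up to $1$. Hence $u$ has exactly one zero. Since $u$ has degree $1$ on $\p B$, the determinant at this zero is positive. \qed

\end{document}
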